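\documentclass[12pt,onecolumn,twoside]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\kb}{{\bar k}}
\newcommand{\al}{\boldsymbol{\alpha}}

\begin{document}
\sloppy
\title{The Secure GDoF Region of the Two-User Interference Channel With a Helper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{headings}

\begin{abstract}
Chen and Li showed that a helper removes the secrecy penalty in the sum generalized degrees-of-freedom (GDoF) of the symmetric two-user Gaussian interference channel, for almost all channel coefficients, when the helper's links are as strong as the cross links.
This work determines the \emph{entire} secure GDoF region for \emph{arbitrary} strengths of all six links. The region is given by a linear program, which is finite for rational strengths. The converse holds for all channel coefficients. The achievability holds under an explicit algebraic condition, which almost all coefficients satisfy and which is vacuous for almost all strengths.
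For the symmetric channel we obtain the region in closed form, the sum GDoF for every helper strength, and the exact set of coefficients for which the ``W'' curve is attained. In that setting the helper removes the penalty from the whole region if and only if the cross-link strength is at most $1/2$ or at least $2$. In contrast, a helper with suitably unequal links removes it from the whole region of every two-user interference channel.
\end{abstract}

\section{Introduction}

Information-theoretic secrecy began with the work of Shannon \cite{Shannon}, Wyner \cite{Wyner}, and Csisz\'ar and K\"orner \cite{CK}. In multiuser channels, part of the rate lost to secrecy can be recovered by cooperative jamming \cite{TY,LMSY}. When all links are equally strong, Xie and Ulukus \cite{XU14,XU15} found the secure degrees-of-freedom of several networks by aligning jamming signals with information signals.

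Less is known when the links have different strengths, which is the setting of generalized degrees-of-freedom (GDoF). Without secrecy, the GDoF region of the two-user interference channel is known, and its symmetric sum GDoF is the ``W'' curve \cite{ETW}. With secrecy, Chen \cite{Chen} found the symmetric sum GDoF. Chen and Li \cite{CL} then showed that a helper whose two links match the cross links restores the ``W'' curve for almost all channel coefficients. Their theorem is the starting point of this work. Related results cover the regime where treating interference as noise is optimal \cite{GJ}, the Z-channel \cite{CJ}, the wiretap channel with one helper under symmetry assumptions \cite{FW,CG}, and symmetric channels with common randomness \cite{LC}. To our knowledge, the secure GDoF region for general link strengths was open, even without a helper.

This work characterizes that region for all six link strengths (Theorem~\ref{th:main}). Special cases include the asymmetric interference channel without a helper and the asymmetric wiretap channel with two helpers. For the channel of \cite{CL}, we give the region in closed form (Theorem~\ref{th:region}). We also give the sum GDoF for every helper strength, and replace ``almost all coefficients'' in \cite{CL} by a necessary and sufficient condition (Theorem~\ref{th:sum}). Finally, we show that one suitably placed helper removes the secrecy penalty from the whole region of any two-user interference channel (Theorem~\ref{th:remove}).

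The converse records how much entropy each signal carries at each power level. It can be viewed as a level-by-level refinement of the converse in \cite{XU14}, and it uses the known principle that convolution increases the entropy between two scales (cf.~\cite{Varju}). The scheme uses real interference alignment \cite{MGMK} and aligned jamming \cite{XU14,CL}, with a union bound over levels in the spirit of \cite{NM}. Explicit algebraic conditions for alignment appear in \cite{SB}, and losses at rational coefficients appear in \cite{EO,WSV}. Our scheme adds two ingredients. Many small, randomly scaled constellations remove the need for an outage set. Two strong jamming symbols can jointly protect a much weaker information symbol.

Section~\ref{sec:model} gives the model, Section~\ref{sec:main} the results, and Section~\ref{sec:example} an example. Sections~\ref{sec:ach}--\ref{sec:build} prove the achievability, Section~\ref{sec:conv} and the appendix prove the converse, and Section~\ref{sec:concl} concludes. We write $\Imu$ and $\Hen$ for mutual information and entropy, and $(x)^+=\max\{x,0\}$. For $k\in\{1,2\}$, the other user is $\kb=3-k$. All logarithms are binary.

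\section{System model}\label{sec:model}

We use the model of \cite{CL}. With $\rho=\sqrt P$, receiver $k\in\{1,2\}$ observes
\begin{equation}
y_k(t)=\sum_{\ell=1}^3 g_{k\ell}x_\ell(t)+z_k(t),\qquad g_{k\ell}=\rho^{\alpha_{k\ell}}h_{k\ell},\qquad t=1,\dots,n.
\end{equation}
Here $\mathbb E|x_\ell(t)|^2\le1$ and $z_k(t)\sim\mathcal N(0,1)$ is white noise. The strengths $\al=(\alpha_{k\ell})$, $\alpha_{k\ell}\ge0$, and the coefficients $h_{k\ell}\in(1,2]$ are fixed and known to all nodes. Let $\bar\alpha=\max\alpha_{k\ell}$.

Transmitter $k\in\{1,2\}$ encodes a uniform message $w_k$ of rate $R_k$, using private randomness. Transmitter~3, the helper, has private randomness only. The messages and the three sources of randomness are mutually independent. A rate pair is achievable if, as $n\to\infty$, receiver $k$ decodes $w_k$ with vanishing error probability and $\Imu(w_k;y_\kb^n)/n\to0$, for $k=1,2$. The closure of the set of these pairs is $C(P)$.

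A GDoF pair is \emph{achievable} if its distance from $C(P)/\log\rho$ tends to zero as $P\to\infty$. The \emph{secure GDoF region} $\Dc$ is the Hausdorff limit of $C(P)/\log\rho$, when it exists. The secure sum GDoF $d_{\rm sum}$ is the limit of $\max_{C(P)}(R_1+R_2)/\log\rho$.

The \emph{symmetric} channel has
\[
\alpha_{11}=\alpha_{22}=1,\qquad \alpha_{12}=\alpha_{21}=\alpha,\qquad \alpha_{13}=\alpha_{23}=\beta .
\]
The channel studied in \cite{CL} is the case $\beta=\alpha$.

\section{Main results}\label{sec:main}

A \emph{design} consists of five measurable functions $u_1,u_2,u_3,v_1,v_2:\mathbb R\to[0,1]$, where $u_\ell$ vanishes outside $[-\bar\alpha,0]$ and $v_k$ vanishes outside $[-\alpha_{kk},0]$. One may think of $u_\ell(p)$ and $v_\ell(p)$ as the densities of jamming and of information that transmitter $\ell$ sends at amplitude $\rho^p$. At receiver $k$ they appear as
\[
u_\ell^{(k)}(\lambda)=u_\ell(\lambda-\alpha_{k\ell}),\qquad v_\ell^{(k)}(\lambda)=v_\ell(\lambda-\alpha_{k\ell}).
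\]
Put
\begin{equation}
j_k=\max\bigl\{u_k^{(k)},\ u_\kb^{(k)}+v_\kb^{(k)},\ u_3^{(k)}\bigr\}.
\end{equation}
The design is \emph{feasible} if, for $k=1,2$ and all $\lambda\ge0$,
\begin{align}
\int_0^\lambda\bigl(j_k+v_k^{(k)}\bigr)&\le\lambda, \tag{R}\label{R}\\
\int_\lambda^\infty j_k&\le\int_\lambda^\infty\bigl(u_1^{(k)}+u_2^{(k)}+u_3^{(k)}\bigr). \tag{S}\label{S}
\end{align}
These constraints express reliability and secrecy, respectively. Define
\[
\Dc^*(\al)=\Bigl\{\Bigl(\int v_1,\int v_2\Bigr):\ \text{the design is feasible}\Bigr\}.
\]
For $\ell=1,2,3$ let
\[
t_\ell=\frac{h_{2\ell}h_{13}}{h_{1\ell}h_{23}},\qquad \Delta_\ell=\alpha_{2\ell}-\alpha_{1\ell}-\alpha_{23}+\alpha_{13},
\]
so that $t_3=1$ and $\Delta_3=0$. We will use the following condition.
\begin{itemize}
\item[(G)] The numbers $t_1^it_2^j$, indexed by the $(i,j)\in\mathbb Z^2$ with $i\Delta_1+j\Delta_2=0$, are linearly independent over $\mathbb Q$.
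\end{itemize}
If $t_1,t_2$ are algebraically independent, (G) holds for every $\al$. If $\Delta_1,\Delta_2$ are linearly independent over $\mathbb Q$, it holds for every choice of coefficients.

\begin{theorem}\label{th:main}
For all strengths and all coefficients, every limit point of $C(P)/\log\rho$ as $P\to\infty$ lies in $\Dc^*(\al)$. If (G) holds, then
\[
\Dc=\Dc^*(\al).
\]
\end{theorem}

The constraints become linear when $j_k$ is treated as a variable that dominates its three arguments. Suppose that all strengths are multiples of $\varepsilon$, and replace each function by its averages over the intervals $((i-1)\varepsilon,i\varepsilon]$. A maximum of averages is at most the average of the maximum. Hence \eqref{R} and \eqref{S} still hold at multiples of $\varepsilon$, and by linearity they hold everywhere. So for rational strengths, $\Dc^*$ is a polygon given by a linear program with at most $7\bar\alpha/\varepsilon$ variables. Moreover, $\Dc^*(\al)$ is continuous in $\al$ (see Section~\ref{sec:build}).

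Taking $\alpha_{13}=\alpha_{23}=0$ gives the region without a helper, since the scheme then keeps the helper silent. Taking $d_2=0$ gives the wiretap channel with two helpers. For the symmetric channel we can solve the program explicitly.

\begin{theorem}\label{th:region}
Consider the symmetric channel with $\beta=\alpha$. If $\alpha\ne1$, let the coefficients be arbitrary. If $\alpha=1$, assume (G). Then $\Dc$ is the set of nonnegative pairs such that, for $k=1,2$,
\begin{align}
d_k&\le\min\bigl\{1,\max\{\alpha,2-2\alpha\}\bigr\},\label{b1}\\
d_1+d_2&\le2\max\{\alpha,1-\alpha\},\label{b2}\\
3d_k+d_\kb&\le2\max\{\alpha,2-\alpha\}.\label{b3}
\end{align}
\end{theorem}

The region without secrecy \cite{ETW} contains $(1,0)$, and for $1\le\alpha\le2$ it contains $(1,\alpha-1)$. So it is strictly larger than $\Dc$ for $1/2<\alpha<2$. For the other values of $\alpha$ the two regions coincide.

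\begin{theorem}\label{th:sum}
Consider the symmetric channel with any $\beta\ge0$. Put $\tau=|1-\alpha|$, $m=\min\{\alpha,\beta\}$ and $\psi(x)=\min\{(x-\tau)^+,x/2\}$.

(a) If $\alpha\ne1$, or if (G) holds, then
\begin{equation}\label{sum}
d_{\rm sum}=2(1-\alpha)^++2\min\Bigl\{\psi\bigl(\max\{m,\alpha-\tau\}\bigr),\ \frac{\alpha+\psi(m)}3\Bigr\}.
\end{equation}

(b) If $\alpha=\beta=1$, then $d_{\rm sum}=1$ if and only if $t_1$ and $t_2$ are both irrational.
\end{theorem}

For $\beta\ge\alpha$, \eqref{sum} equals $2(1-\alpha)^++2\psi(\alpha)$, which is the ``W'' curve. So the theorem of \cite{CL} holds for \emph{all} coefficients when $\alpha\neq1$, and part (b) identifies its exceptions at $\alpha=1$. For $\alpha>1/2$ and $\beta<\alpha$, \eqref{sum} is strictly smaller. Thus the helper strength used in \cite{CL} is the least that works. At $\beta=0$, \eqref{sum} is the curve of \cite{Chen}.

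\begin{theorem}\label{th:remove}
Let $\alpha_{11},\alpha_{12},\alpha_{21},\alpha_{22}$ and all coefficients be arbitrary. If
\[
\alpha_{13}\ge\alpha_{12}\qquad\text{and}\qquad\alpha_{23}-\alpha_{13}\ge\max\{\alpha_{21},\alpha_{22}\},
\]
then $\Dc$ equals the GDoF region of the interference channel without a helper and without secrecy constraints.
\end{theorem}

\section{Scheme example}\label{sec:example}

Let $\alpha_{11}=\alpha_{21}=1$, let the other four strengths equal $3$, and let $t_2$ be irrational. We aim at $d_1=1$, with transmitters 2 and 3 only jamming.

The usual method aligns each information symbol with a jamming symbol at receiver~2. In this channel the two symbols then also reach receiver~1 at equal power levels. At most two jamming symbols, one from each jammer, can be aligned there. So this method gives at most $d_1=2/3$.

Instead, let $q_1,q_2,q_3$ be independent and uniform on $\{0,\dots,Q-1\}$, for a constant $Q$. Send
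\[
x_1=\xi'q_1,\qquad x_2=\frac{\xi+\rho^{-2}h_{21}\xi'}{h_{22}}\,q_2,\qquad x_3=\frac{\xi}{h_{23}}\,q_3,
\]
with $\xi,\xi'\in[1,2]$. Receiver~2 observes
\[
y_2=\rho^3\xi\,(q_2+q_3)+\rho\,h_{21}\xi'\,(q_1+q_2)+z_2 .
\]
The two sums reveal at most two of the $\log Q$ bits of $q_1$. At receiver~1 the information has amplitude of order $\rho$, and both jamming symbols have amplitude of order $\rho^3$.

Now superpose about $\log\rho/\log(6Q)$ independent copies, each with its own random $\xi,\xi'$, and scale the inputs by a factor of order $1/\log\rho$. At receiver~1 the symbols of amplitude $\rho$ carry about one GDoF, and all symbols together carry about three. Lemma~\ref{lm:pack} below shows that such counts suffice for decoding. Letting $P\to\infty$ and then $Q\to\infty$ gives $d_1=1$.

\section{Achievability}\label{sec:ach}

\subsection{Patterns and their rates}

\subsubsection{Streams and slots}
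A \emph{stream} is a symbol sent by one transmitter $\ell$ with an \emph{exponent} $p\le0$. Its \emph{level} at receiver $k$ is $p+\alpha_{k\ell}$. It is either a jamming stream or, if $\ell\ne3$, an information stream. A \emph{pattern} is a finite set of streams, partitioned at each receiver into \emph{slots}, with the following properties.
\begin{itemize}
\item[(P1)] The streams of a slot come from distinct transmitters and have the same level. An information stream of transmitter $k$ is alone in its slot at receiver $k$.
\item[(P2)] At receiver $k$, each information stream of transmitter $\kb$ is of one of three kinds.
\begin{itemize}
\item \emph{Private:} it is alone in a slot of level at most $0$.
\item \emph{Singly guarded:} its slot contains a designated jamming stream, called its guard.
\item \emph{Doubly guarded:} it is alone in its slot, and it is \emph{assigned} a slot of strictly higher level. The assigned slot consists of two jamming streams, its guards, from transmitters $k$ and $3$. No slot is assigned twice.
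\end{itemize}
\item[(P3)] Jamming streams of transmitters 1 and 2 never share a slot. When each jamming stream is viewed as an edge between its two slots, the edges form disjoint paths.
\end{itemize}

\subsubsection{Labels}
The slots that \emph{belong to} a path are its vertices and the slots of the streams singly guarded at those vertices. Together with the jamming and singly guarded streams that join them, they form a tree. Give one slot of the tree the label $1$. Extend the labels by the following rule: for a stream of transmitter $\ell$, the label of its slot at receiver~2 is $t_\ell$ times the label of its slot at receiver~1.

A pattern is \emph{resolvable} if, for each path, receiver and positive level, the labels of the slots of that level belonging to the path are linearly independent over $\mathbb Q$. This is automatic when those slots have distinct levels.

\begin{lemma}\label{lm:label}
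Under (G), every pattern is resolvable.
\end{lemma}
\begin{proof}
Regard the labels as formal monomials. Across a stream of transmitter $\ell$, the level at receiver $k$ minus $\alpha_{k3}$ changes by $\Delta_\ell$ from $k=1$ to $k=2$. So two labels at the same receiver and level have a ratio $t_1^it_2^j$ with $i\Delta_1+j\Delta_2=0$. It remains to show that the monomials at each receiver are distinct.

By (P1) and (P3), helper edges alternate with other edges along the path. Orient the path so that helper edges lead to receiver~1 and other edges lead to receiver~2. The total degree of the label is constant along a helper edge and rises by one along any other edge. Hence the vertices at each receiver have distinct degrees. Also, a vertex of degree $e$ at receiver~1 and a vertex of degree $e+1$ at receiver~2 are adjacent.

A singly guarded stream of transmitter $\ell$ joins a vertex to a new slot. If the new slot had the monomial of a vertex at its receiver, the two vertices would be joined by a jamming stream of transmitter $\ell$. This would violate (P1). Finally, different singly guarded streams of transmitter $\ell$ start at different vertices, so their new slots have different monomials.
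\end{proof}

\subsubsection{Secure rate analysis}
Take finitely many patterns with nonnegative weights. Streams and slots inherit the weight of their pattern. The \emph{load} $\Lambda_k(\lambda)$ is the total weight of the slots at receiver $k$ with level in $(0,\lambda]$. Let $D_k$ be the total weight of the information streams of transmitter $k$ that have positive level at receiver $k$.

\begin{lemma}\label{lm:pack}
Let $\eta\ge0$. If the patterns are resolvable and $\Lambda_k(\lambda)\le\lambda+\eta$ for all $\lambda>0$ and $k=1,2$, then $((D_1-\eta)^+,(D_2-\eta)^+)$ is achievable.
\end{lemma}
\begin{proof}
See Section~\ref{sec:pack}.
\end{proof}

\begin{lemma}\label{lm:build}
Let $\eta>0$, and let a design satisfy \eqref{R} and \eqref{S} up to an additive error $\eta/2$. Then there is a weighted pattern with $\Lambda_k(\lambda)\le\lambda+2\eta$ and $D_k\ge\int v_k-5\eta$, for all $\lambda>0$ and $k=1,2$.
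\end{lemma}
\begin{proof}
See Section~\ref{sec:build}.
\end{proof}

The set of achievable pairs is closed. Letting $\eta\to0$ in Lemmas~\ref{lm:label}--\ref{lm:build} therefore proves the achievability part of Theorem~\ref{th:main}.

\subsection{Rate analysis for Theorem~\ref{th:sum}}

For the symmetric channel put $\theta=1-\alpha$. Table~\ref{tab:pat} lists four patterns, in which every stream that is not private is singly guarded. Exchanging the users gives their mirror images. If $\alpha\ne1$, the slots of each pattern have distinct levels at each receiver, so the patterns are resolvable for all coefficients.

\begin{table}[t]
\caption{Levels of the slots. Brackets mark information wanted by that receiver.}
\label{tab:pat}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
Pattern & Description & Receiver 1 & Receiver 2\\\hline
$\mathsf P$ & a private stream of user 1 & $[\theta]$ & $0$\\\hline
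$\mathsf A(\mu)$, $\mu\le\min\{\alpha,\beta\}$ & a helper stream guards one stream of each user & $\mu,\ [\mu+\theta]$ & $\mu,\ [\mu+\theta]$\\\hline
$\mathsf B(\mu)$, $\mu\le\min\{\alpha,1\}$ & transmitter 2 guards a stream of user 1 & $\mu-\theta,\ [\mu+\theta]$ & $\mu$\\\hline
$\mathsf D$, for $\beta=\alpha$, & transmitters 2 and 3 share a slot at receiver 1, & $\nu,\ [\nu+\theta],\ [\nu+2\theta]$ & $\nu,\ \nu+\theta$\\
with $\nu=\alpha-\theta^+$ & and each guards a stream of user 1 & &\\\hline
\end{tabular}
\end{table}

Let $s$ be the minimum in \eqref{sum}. Use $\mathsf P$ and its mirror image with weight $\theta^+$, and $\mathsf A(m)$ with weight $r_A$. Use $\mathsf B(\min\{\alpha,1\})$ and its mirror image with weight $r_B=s-r_A$. Each user then has $D_k=\theta^++s$. The case $s=0$ is immediate, so let $s>0$.

At each receiver the private stream has level and weight $\theta^+$. Subtract $\theta^+$ from the other levels. The remaining slots then have
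\[
\text{weight }r_A\text{ at each of }m-\tau,\ m,\qquad\text{weight }r_B\text{ at each of }\alpha-2\tau,\ \alpha-\tau,\ \alpha .
\]
We must check that the cumulative weight up to each occupied level does not exceed that level.

If $m\ge\alpha-\tau$, then $s=\psi(m)$, and $r_A=s$ works. Otherwise $s\le\alpha-2\tau$ and $2s\le\alpha-\tau$. Take $r_A=(3s-\alpha)^+$, which is at most $\min\{s,\psi(m)\}$. Then
\begin{gather*}
r_A\le(m-\tau)^+,\qquad 2r_A\le m,\qquad s+r_A=\max\{s,4s-\alpha\}\le\alpha-2\tau,\\
2s\le\alpha-\tau,\qquad 3s-r_A\le\alpha .
\end{gather*}
These inequalities cover both orders of $m$ and $\alpha-2\tau$. Lemma~\ref{lm:pack} now gives part (a).

For $\alpha=\beta=1$ the scheme uses only $\mathsf A(1)$. Its labels are $1,1/t_1$ at receiver~1 and $1,t_2$ at receiver~2. So it is resolvable when $t_1$ and $t_2$ are irrational, which gives the achievability in part (b).

\subsection{Rate analysis for Theorem~\ref{th:region}}

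The symmetric point of the region is achieved by Theorem~\ref{th:sum}. By symmetry, time sharing and rate reduction, it remains to achieve the vertex in Table~\ref{tab:w}. For $\alpha\ge2$ the symmetric point $(1,1)$ suffices.

Give weights $r_1,r_2,r_A,r_B,r_D$ to $\mathsf P$, its mirror image, $\mathsf A(\alpha)$, $\mathsf B(\min\{\alpha,\theta\})$ and $\mathsf D$, respectively. Then $D_1=r_1+r_A+r_B+2r_D$ and $D_2=r_2+r_A$. Write $r@\lambda$ for weight $r$ at level $\lambda$. For $\alpha\le1$, the slots that contribute to the load are
\begin{align*}
\text{receiver 1: }&r_1@\theta,\quad r_B@\min\{1,2\theta\},\quad r_D@(\alpha-\theta),\quad(r_A+r_D)@\alpha,\quad(r_A+r_D)@1,\\
\text{receiver 2: }&r_2@\theta,\quad r_B@\min\{\alpha,\theta\},\quad r_D@(\alpha-\theta),\quad(r_A+r_D)@\alpha,\quad r_A@1 .
\end{align*}
For $\alpha\ge1$, both receivers have $(r_A+r_D)@1$ and $(r_A+r_D)@\alpha$, and receiver~1 also has $r_D@(2-\alpha)$. Substituting each row of Table~\ref{tab:w} gives $\Lambda_k(\lambda)\le\lambda$, so Lemma~\ref{lm:pack} applies.

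\begin{table}[t]
\caption{Weights for the asymmetric vertex, where $\theta=1-\alpha$.}
\label{tab:w}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\alpha$ & vertex & $r_1$ & $r_2$ & $r_A$ & $r_B$ & $r_D$\\\hline
$[0,1/2]$ & $(1,1-2\alpha)$ & $\theta$ & $\theta-\alpha$ & $0$ & $\alpha$ & $0$\\\hline
$[1/2,2/3]$ & $(2-2\alpha,4\alpha-2)$ & $\theta$ & $\alpha-\theta$ & $\alpha-\theta$ & $2\theta-\alpha$ & $0$\\\hline
$[2/3,3/4]$ & $(\alpha,4-5\alpha)$ & $\theta$ & $3\theta-\alpha$ & $\theta$ & $\alpha-2\theta$ & $0$\\\hline
$[3/4,4/5]$ & $(\alpha,4-5\alpha)$ & $\theta$ & $0$ & $4\theta-\alpha$ & $\theta$ & $\alpha-3\theta$\\\hline
$[4/5,1]$ & $((4-2\alpha)/3,0)$ & $\theta$ & $0$ & $0$ & $\theta$ & $(1-2\theta)/3$\\\hline
$[1,3/2]$ & $(2\alpha/3,0)$ & $0$ & $0$ & $0$ & $0$ & $\alpha/3$\\\hline
$[3/2,2]$ & $(1,2\alpha-3)$ & $0$ & $0$ & $2\alpha-3$ & $0$ & $2-\alpha$\\\hline
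\end{tabular}
\end{table}

\subsection{Rate analysis for Theorem~\ref{th:remove}}

Let $(d_1,d_2)$ belong to the GDoF region without a helper and without secrecy. The derivation of \eqref{R} in Section~\ref{sec:conv} does not use secrecy. With $x_3=0$, it gives functions $v_k\ge0$, supported on $[-\alpha_{kk},0]$, such that
\[
\int v_k=d_k,\qquad\int_0^\lambda\bigl(v_1^{(k)}+v_2^{(k)}\bigr)\le\lambda .
\]
Collect the mass of $v_k$ below $-\alpha_{\kb k}$ into a private stream of exponent $-\alpha_{\kb k}$. Collect the rest into a \emph{common} stream of exponent $0$. Mass moves only upward and never crosses level $0$ at either receiver, so $\Lambda_k(\lambda)\le\lambda$.

Let each common stream be singly guarded by its own helper stream, and put $\delta=\alpha_{23}-\alpha_{13}$. The hypotheses make both helper exponents nonpositive. The guard of user~1 reaches receiver~1 at level $\alpha_{21}-\delta\le0$ and adds no load. The guard of user~2 has weight at most $\alpha_{12}$ and reaches receiver~2 at level $\delta+\alpha_{12}$. All other slots at receiver~2 have level at most $\delta$, and their load is at most $\delta$. Hence $\Lambda_k(\lambda)\le\lambda$ still holds.

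In each pattern of positive weight, the positive levels at each receiver are distinct. So Lemma~\ref{lm:pack} applies for all coefficients.

\section{Proof of Lemma~\ref{lm:pack}}\label{sec:pack}

Fix an integer $Q\ge2$. Take $\lfloor r\log\rho/\log(6Q)\rfloor$ copies of each pattern of weight $r$. The total number of streams is $N\le c_0\log\rho/\log(6Q)$, where $c_0$ depends only on the weighted patterns. Each stream $s$ carries an independent symbol $q_s$, uniform on $\{0,\dots,Q-1\}$. Below, $O(\cdot)$ and $o(\cdot)$ refer to $P\to\infty$ with $Q$ fixed.

Let $\mathbf q_k$ be the vector of information symbols of transmitter $k$. The jamming symbols are drawn afresh in each channel use, so the channel from $(\mathbf q_1,\mathbf q_2)$ to $(y_1,y_2)$ is memoryless. For independent inputs to such a channel, the secure rates
\begin{equation}\label{rate}
R_k=\bigl(\Imu(\mathbf q_k;y_k)-\Imu(\mathbf q_k;y_\kb\mid\mathbf q_\kb)\bigr)^+,\qquad k=1,2,
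\end{equation}
are achievable \cite[Theorem~2]{LMSY}, \cite[Theorem~2]{XU15}. If one rate is zero, that user sends i.i.d.\ symbols, and the other rate follows from \cite{CK}.

\subsubsection{Signal design}
Transmitter $\ell$ sends $\gamma\sum_s b_sq_s$, summed over its streams. For such a stream write $c_k(s)=g_{k\ell}b_s$, and let $p_s$ be its exponent.

Draw independent uniform variables on $[1,2]$: one $\xi_\pi$ for each path $\pi$, and one $\xi_v$ for each private or doubly guarded stream $v$. Set $b_v=\xi_v\rho^{p_v}$ for these streams. Set $b_s=\xi_\pi\rho^{p_s}$ for the first stream $s$ of $\pi$. Determine the other coefficients by walking along each path, with two rules.
\begin{itemize}
\item In an unassigned slot $\sigma$ at receiver $k$, all streams have the same value of $c_k$. Call it $c_\sigma$.
\item Suppose that a slot $\sigma$ at receiver $k$ is assigned to $v$. Let $s$ be its stream from transmitter $k$ and $s'$ its stream from the helper. Require $c_k(s)=c_k(s')+c_k(v)$, and put $c_\sigma=c_k(s')$.
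\end{itemize}
Paths have no cycles, so these rules are consistent. Let $\lambda_\sigma$ be the level of $\sigma$. An assigned slot lies strictly above the stream it guards. Hence a slot $\sigma$ at receiver $k$ that belongs to $\pi$ and has label $A_\sigma$ satisfies
\begin{equation}\label{coef}
c_\sigma=\kappa_\pi h_{k3}A_\sigma\rho^{\lambda_\sigma}\xi_\pi+\sum_v o(\rho^{\lambda_\sigma})\,\xi_v .
\end{equation}
Here $\kappa_\pi>0$ is a constant, and $v$ ranges over the streams doubly guarded on $\pi$. All $b_s$ are $O(1)$. So $\gamma=c_1/\log\rho$ meets the power constraint for a small constant $c_1>0$.

In the second rule we have
\[
c_k(s)q_s+c_k(s')q_{s'}+c_k(v)q_v=c_k(s')(q_s+q_{s'})+c_k(v)(q_s+q_v).
\]
It follows that
\begin{equation}\label{recv}
y_k=\gamma\sum_\sigma c_\sigma n_\sigma+z_k .
\end{equation}
Here $n_\sigma$ is the sum of the symbols in $\sigma$, except that $n_\sigma=q_s+q_v$ for the slot of a stream $v$ doubly guarded at receiver $k$. The slots of level at most $0$ contribute a total amplitude $O(\gamma N)=O(1)$.

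\subsubsection{Leakage}
Give receiver $k$ the following side information $S$:
\begin{itemize}
\item all symbols other than $\mathbf q_\kb$ and the guards of its streams;
\item $q_v+q_s$, for each stream $v$ of user $\kb$ with a single guard $s$;
\item $(q_s+q_{s'},\,q_s+q_v)$, for each stream $v$ of user $\kb$ with two guards $s,s'$.
\end{itemize}
These guards are all distinct. The second item reveals at most $\log(2Q)-\log Q=1$ bit about $q_v$, and the third reveals at most $2\log(2Q)-2\log Q=2$ bits. Given $S$, the only unknown terms in $y_k$ are the noise and the private streams of user $\kb$, whose total amplitude is $O(1)$. Since $S$ includes $\mathbf q_k$,
\begin{equation}\label{leak}
\Imu(\mathbf q_\kb;y_k\mid\mathbf q_k)\le\Imu(\mathbf q_\kb;S)+\Imu(\mathbf q_\kb;y_k\mid S)\le2N+O(1).
\end{equation}

\subsubsection{Minimum distance}
Let $a=(a_\sigma)$ be a nonzero integer vector, indexed by the slots of positive level at receiver $k$, with $|a_\sigma|<3Q$. Let $\lambda(a)$ be the highest level at which $a$ is nonzero. The sum $\sum a_\sigma c_\sigma$ is a linear form in the variables $\xi$. We claim that, for large $P$, one of its coefficients has modulus at least $\kappa\rho^{\lambda(a)}$, where $\kappa>0$ depends on neither $a$ nor $P$.

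Choose a slot $\sigma$ of level $\lambda(a)$ with $a_\sigma\ne0$. Suppose first that it belongs to a path $\pi$. By \eqref{coef}, the coefficient of $\xi_\pi$ is
\[
\kappa_\pi h_{k3}\,\rho^{\lambda(a)}\Bigl(\sum_{\sigma'}a_{\sigma'}A_{\sigma'}+o(1)\Bigr),
\]
where $\sigma'$ ranges over the slots of level $\lambda(a)$ that belong to $\pi$. The sum is nonzero by resolvability, and it has only finitely many possible values.

Otherwise $\sigma$ is the slot of a private or doubly guarded stream $v$ of some transmitter $\ell$. The variable $\xi_v$ appears in at most one path. So its coefficient is $(a_\sigma h_{k\ell}+o(1))\rho^{\lambda(a)}$. This proves the claim.

Conditioning on the other variables gives
\[
\Pr\Bigl[\Bigl|\sum a_\sigma c_\sigma\Bigr|<\delta\Bigr]\le\frac{2\delta}{\kappa\rho^{\lambda(a)}} .
\]
At most $\rho^{\Lambda_k(\lambda)}\le\rho^{\lambda+\eta}$ vectors have $\lambda(a)=\lambda$, and the number of levels does not depend on $P$. Take $\delta=\kappa'\rho^{-\eta}$ for a small constant $\kappa'>0$. A union bound then shows that some choice of the variables $\xi$ gives $|\sum a_\sigma c_\sigma|\ge\delta$ for all $a$ at both receivers. Fix such a choice.

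\subsubsection{Rates}
Let $X$ be the part of the sum in \eqref{recv} that comes from slots of positive level. Different vectors $(n_\sigma)$ give values of $X$ that are at least $\gamma\delta$ apart. Since $\mathbb E(y_k-X)^2=O(1)$, we have $\Hen(\lfloor X\rfloor\mid y_k)=O(1)$. A unit interval contains at most $1+1/(\gamma\delta)$ values of $X$. Therefore
\[
\Hen\bigl((n_\sigma)_{\lambda_\sigma>0}\mid y_k\bigr)\le\eta\log\rho+O(\log\log\rho).
\]
By (P1), the wanted symbols of positive level are among these $n_\sigma$. With \eqref{rate} and \eqref{leak}, this gives
\[
\liminf_{P\to\infty}\frac{R_k}{\log\rho}\ge D_k\frac{\log Q}{\log(6Q)}-\eta-\frac{2c_0}{\log(6Q)} .
\]
Letting $Q\to\infty$ completes the proof.

\section{Proof of Lemma~\ref{lm:build}}\label{sec:build}

Fix an integer $L\ge12(\bar\alpha+1)/\eta$. We will take $\varepsilon\le1$ small, with $(2L+2)\varepsilon\le\eta$.

\subsubsection{Discretization}
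Put $\alpha'_{k\ell}=\varepsilon\lceil\alpha_{k\ell}/\varepsilon\rceil$. Exponents and levels for these rounded strengths are called \emph{nominal}. Average each function of the design over the cells $((i-1)\varepsilon,i\varepsilon]$, and round the averages down slightly to nonnegative rationals.

Cell averages converge in $L^1$, and translation is continuous in $L^1$. So for small $\varepsilon$, the new functions satisfy \eqref{R} and \eqref{S} for the strengths $\alpha'_{k\ell}$ with error at most $\eta$. Also, each $\int v_k$ drops by at most $\eta$.

Choose $r>0$ such that all cell integrals are integer multiples of $r$. Represent each cell by the corresponding number of streams of weight $r$, with nominal exponent at the top of the cell. Jamming streams come from the $u_\ell$, and information streams come from the $v_k$. Every information stream has positive nominal level at its own receiver.

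\subsubsection{Choosing guards}
Fix a receiver $k$. For $i\ge1$, let $U_\ell(i)$ and $V_\ell(i)$ count the jamming and information streams of transmitter $\ell$ at nominal level $i\varepsilon$. Put $J=\max\{U_k,U_\kb+V_\kb,U_3\}$. Define the \emph{excess} $E$ and the number $F$ of \emph{spare places} by
\[
(E,F)=\begin{cases}\bigl((V_\kb-U_k-U_3)^+,\ (U_k+U_3-V_\kb)^+\bigr),&i\varepsilon\le\alpha'_{k\kb},\\ \bigl(0,\ \min\{U_k,U_3\}\bigr),&i\varepsilon>\alpha'_{k\kb}.\end{cases}
\]
In the second case $U_\kb=V_\kb=0$. In both cases $U_1+U_2+U_3-J\le F-E$. Thus \eqref{S} gives
\[
\sum_{i'\ge i}E(i')\le\sum_{i'\ge i}F(i')+\eta/r\qquad\text{for all }i\ge1 .
\]
At each level, set aside $E(i)$ information streams of user $\kb$. Working from the top level downward, match each of them to an unused spare place at a higher level whenever one exists. A level with excess has no spare place. So the last inequality, applied at the lowest level with an unmatched stream, shows that at most $\eta/r$ streams are unmatched. Delete them.

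If a stream is matched to a level at most $\alpha'_{k\kb}$, raise it to that level. Its exponent remains nonpositive. If it is matched to a level above $\alpha'_{k\kb}$, leave it at its original level in a slot of its own. It will be doubly guarded.

Recompute $V_\kb$ and $J$ without the streams to be doubly guarded. Now $V_\kb\le U_k+U_3$ at every positive level. Setting the excess aside lowered $J(i)$ by exactly $E(i)$. Each matched stream added at most one slot, at the same or a higher level. So the cumulative sums from below of $J$, together with the extra slots, are at most those of the original $J$.

Do this at both receivers. The step at receiver $k$ affects receiver $\kb$ only by raising or deleting wanted streams of positive level. That cannot increase the load there.

\subsubsection{Forming slots}
At level $i\varepsilon>0$ of receiver $k$, number $J$ slots cyclically. Place the $V_\kb$ information streams in the first slots, and the $U_\kb$ jamming streams in the following ones. Starting again from the first slot, place the $U_k$ jamming streams and then the $U_3$ helper streams, wrapping around if necessary.

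No slot receives two streams of one transmitter. Each of the $V_\kb$ information streams shares its slot with a jamming stream, which we designate as its guard. Above $\alpha'_{k\kb}$, exactly $U_k+U_3-J=F$ slots contain two jamming streams. Assign these slots to the streams matched to that level.

Wanted streams, and all streams of nominal level at most $0$, get slots of their own. Then (P1) and (P2) hold for the nominal levels. By \eqref{R}, the nominal load is at most $\lambda+\eta$.

Now delete all jamming streams that are not guards, and all empty slots. A remaining jamming stream of transmitter $k$ is a guard at receiver $k$. Its slot there either contains an information stream of transmitter $\kb$ or lies above $\alpha'_{k\kb}$. In both cases it contains no jamming stream of transmitter $\kb$. Hence jamming streams of transmitters 1 and 2 never share a slot. The jamming graph has maximum degree two, so it consists of paths and cycles.

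\subsubsection{Cutting}
Take $L$ copies of the whole configuration, each of weight $r/L$. For each original cycle, choose one of its streams and one slot of that stream. Permute the $L$ copies of the stream cyclically among the $L$ copies of the slot, and update the guards accordingly. This joins the $L$ copies of the cycle into a single cycle.

Every cycle now has at least $L$ edges. So deleting at most a fraction $2/L$ of the jamming streams leaves only paths with at most $L$ edges. With each deleted stream, also delete the information streams that it guards, of which there are at most two. The total jamming weight is at most $3(\bar\alpha+1)$. So the information weight lost is at most $12(\bar\alpha+1)/L\le\eta$. Now (P3) holds.

\subsubsection{Returning to the true strengths}
Consider a path together with its singly guarded streams. Give its first stream the nominal exponent. Choose the other exponents successively, so that streams in a common slot have equal true levels. Each step changes the deviation from the nominal exponent by less than $\varepsilon$, and at most $L$ steps reach any stream. Then lower all these exponents by $L\varepsilon$.

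The exponents are now nonpositive. Each true level is at most its nominal value, and falls short of it by less than $(2L+1)\varepsilon$. Private streams keep their nominal exponents. Lower the nominal exponent of each doubly guarded stream by $(2L+1)\varepsilon$, so that it stays strictly below its assigned slot.

The result is a pattern for the true strengths. Every level has dropped by an amount in $[0,\eta]$, so $\Lambda_k(\lambda)\le\lambda+2\eta$. Wanted streams that dropped to a nonpositive level had nominal level at most $\eta$, and thus have total weight at most $2\eta$. The losses in $D_k$ add up to at most $\eta+\eta+\eta+2\eta=5\eta$. This proves the lemma.

\emph{Continuity of $\Dc^*$.} Let $\al_i\to\al$. A design feasible for $\al$, truncated to the supports required by $\al_i$, satisfies the constraints for $\al_i$ with error $o(1)$. Choose coefficients with $t_1,t_2$ algebraically independent. Lemmas~\ref{lm:label}--\ref{lm:build} and the converse then give a point of $\Dc^*(\al_i)$ within $o(1)$ of $(\int v_1,\int v_2)$. In the other direction, designs feasible for $\al_i$ have a weakly convergent subsequence in $L^2$. The limit is feasible for $\al$, because the integrals of $j_k$ are weakly lower semicontinuous.

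\section{Converse}\label{sec:conv}

\subsection{Converse for Theorem~\ref{th:main}}

Let $(d_1,d_2)$ be a limit point. Choose a sequence of powers $P\to\infty$, and one code for each, such that $R_k/\log\rho\to d_k$. Choose the codes so that the error probabilities and the leakage rates tend to zero. In this section signals are vectors of length $n$, and $s_k=\sum_\ell g_{k\ell}x_\ell$.

Let $Z$ be an independent standard Gaussian vector. For a signal $X$ and a collection $W$ of messages, define
\[
\Phi(X|W;\lambda)=\frac{\Imu(X;X+\rho^\lambda Z\mid W)}{n\log\rho}.
\]
For $\lambda<\lambda'$, let $Z'$ be an independent white Gaussian vector of variance $\rho^{2\lambda'}-\rho^{2\lambda}$. Expanding in differential entropies gives
\begin{equation}\label{dec}
\Phi(X|W;\lambda)-\Phi(X|W;\lambda')=\lambda'-\lambda-\frac{\Imu(Z';X+\rho^\lambda Z+Z'\mid W)}{n\log\rho}.
\end{equation}
We call the left side the \emph{decrement}. Let $X'$ be conditionally independent of $X$ given $W$. Then the following facts hold.
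\begin{itemize}
\item[(F1)] The decrement lies in $[0,\lambda'-\lambda]$, by data processing and \eqref{dec}.
\item[(F2)] Replacing $X$ by $X+X'$ cannot reduce the decrement, by data processing in \eqref{dec}.
\item[(F3)] Enlarging $W$ cannot increase the decrement, by \eqref{dec} and the independence of $Z'$ from the messages.
\item[(F4)] $\Phi(X+X'|W;\lambda)\le\Phi(X|W;\lambda)+\Phi(X'|W;\lambda)$, by the chain rule and data processing.
\item[(F5)] $\Phi(X|W;\lambda)-\Phi(X|W,W';\lambda)=\Imu(W';X+\rho^\lambda Z\mid W)/(n\log\rho)$.
\end{itemize}

By (F1), the power constraint and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which the finitely many functions used below converge locally uniformly. From now on $\Phi$ denotes the limit. Each limit is nonincreasing and $1$-Lipschitz, and it vanishes for large $\lambda$. So it equals the integral over $(\lambda,\infty)$ of a \emph{density} with values in $[0,1]$.

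Inequalities between decrements become almost-everywhere inequalities between densities. Multiplying a signal by $g_{k\ell}$ shifts its density by $\alpha_{k\ell}$, since $\log h_{k\ell}/\log\rho\to0$.

Let $u_3$ be the density of $x_3$. Let $u_k$ be the density of $x_k$ given $w_k$, and let $u_k+v_k$ be the density of $x_k$. These densities vanish on $(0,\infty)$ by the power constraint, and $v_k\ge0$ by (F3). By (F5),
\begin{equation}\label{vmass}
\int_p^\infty v_k=\lim\frac{\Imu(w_k;x_k+\rho^pZ)}{n\log\rho}\le d_k\qquad\text{for all }p .
\end{equation}
Let $e_k$ be the density of $s_k$ given $w_k$. Given $w_k$, the three inputs are independent, and $x_\kb$ and $x_3$ keep their unconditional laws. Hence (F2) gives
\begin{equation}\label{ej}
e_k\ge j_k .
\end{equation}

\subsubsection{Reliability}
Put $I_k(\lambda)=\Phi(s_k;\lambda)-\Phi(s_k|w_k;\lambda)$. By (F5) and Fano's inequality, $I_k(0)=d_k$. By (F5), data processing and \eqref{vmass},
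\[
I_k(\lambda)\le\int_\lambda^\infty v_k^{(k)}\le d_k .
\]
Taking $\lambda=0$ shows that $\int v_k=d_k$ and that $v_k$ vanishes almost everywhere below $-\alpha_{kk}$. For $\lambda\ge0$, (F1) and \eqref{ej} now give
\[
\lambda\ge\Phi(s_k;0)-\Phi(s_k;\lambda)=\int_0^\lambda e_k+d_k-I_k(\lambda)\ge\int_0^\lambda\bigl(j_k+v_k^{(k)}\bigr).
\]
This is \eqref{R}.

\subsubsection{Secrecy}
For $\lambda\ge0$, the signal $s_k+\rho^\lambda Z$ is a degraded version of $y_k$. Thus
\[
\Imu(w_\kb;s_k+\rho^\lambda Z\mid w_k)\le\Imu(w_\kb;y_k)+\Hen(w_k\mid y_k)=o(n\log\rho).
\]
Using \eqref{ej}, (F5) and (F4) in turn, we obtain
\[
\int_\lambda^\infty j_k\le\Phi(s_k|w_k;\lambda)=\Phi(s_k|w_1,w_2;\lambda)\le\int_\lambda^\infty\bigl(u_1^{(k)}+u_2^{(k)}+u_3^{(k)}\bigr).
\]
This is \eqref{S}. Truncating each $u_\ell$ to $[-\bar\alpha,0]$ changes nothing at positive levels. So $(d_1,d_2)\in\Dc^*(\al)$.

The sets $C(P)/\log\rho$ are uniformly bounded for large $P$. Under (G), this converse and the achievability therefore give Hausdorff convergence to $\Dc^*(\al)$. Theorem~\ref{th:main} is proved.

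\subsection{Converse for Theorem~\ref{th:sum}(a)}

Consider a feasible design for the symmetric channel, and recall that $\theta=1-\alpha$. Let $U_k(a,b)$ and $V_k(a,b)$ be the masses of $u_k$ and $v_k$ that reach the \emph{other} receiver at levels in $(a,b]$. At receiver $k$ the same masses occupy $(a+\theta,b+\theta]$. Let $U_3(a,b)$ be the mass of $u_3$ received at levels in $(a,b]$. Put $J_k(a,b)=\int_a^bj_k$ and $f_k=V_k(-\infty,0)$.

On any interval, $J_k$ dominates $U_\kb+V_\kb$ and $U_3$. Also, $J_k(a,b)\ge U_k(a-\theta,b-\theta)$. Constraint \eqref{R} reads
\begin{equation}\label{Rs}
V_k(-\infty,\lambda-\theta)+J_k(0,\lambda)\le\lambda,\qquad\lambda\ge0 .
\end{equation}
Taking $\lambda=\theta^+$ and $\lambda=\alpha+\theta^+$ gives
\begin{equation}\label{Rt}
f_k+J_k(0,\theta^+)\le\theta^+,\qquad d_k+J_k(0,\alpha)\le\alpha+\theta^+ .
\end{equation}
If $\beta\le\alpha$, then $j_k=u_k^{(k)}$ above level $\alpha$. So \eqref{S} implies
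\begin{equation}\label{Ss}
V_\kb(\lambda,\alpha)\le U_k(\lambda-\theta,\alpha-\theta)+U_3(\lambda,\alpha),\qquad\lambda\ge0 .
\end{equation}

The feasible designs form a convex set that is invariant under exchanging the users. For the sum GDoF we may therefore assume $u_1=u_2$ and $v_1=v_2$, and drop the user index. Put $F(x)=V(-\infty,x)$, so that $d=F(\alpha)$. We first show that
\begin{equation}\label{Fb}
F(x)\le\theta^++\psi(x),\qquad x\ge0 .
\end{equation}
Note that $F(x)-f\le J(0,x)$. If $\theta\ge0$, then \eqref{Rs} at $\max\{x,\theta\}$ gives $F(x)\le\max\{x,\theta\}$. At $x+\theta$ it gives $2F(x)\le x+\theta+f\le x+2\theta$. If $\theta<0$, then $f=0$. Now \eqref{Rs} at $(x-\tau)^+$ gives $F(x)\le(x-\tau)^+$, and at $x$ it gives $2F(x)\le x$. This proves \eqref{Fb}. Taking $x=\alpha$ settles the case $\beta\ge\alpha$.

Now let $\beta<\alpha$. Put $\beta'=\max\{\beta,\theta^+\}$ and $M=\max\{\beta',\alpha-\tau\}$. Since $\psi(\theta^+)=0$, we have $\psi(\beta')=\psi(m)$ and $\psi(M)=\psi(\max\{m,\alpha-\tau\})$. By \eqref{Ss} and \eqref{Rt},
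\[
d-F(\beta')\le U(0,\alpha)\le J(0,\alpha)-(d-f)\le\alpha+2\theta^+-2d .
\]
With \eqref{Fb}, this gives $d\le\theta^++(\alpha+\psi(m))/3$.

It remains to prove $d\le\theta^++\psi(M)$. By \eqref{Ss},
\[
d-F(M)\le U(M-\theta,\alpha-\theta).
\]
If $\theta\le0$, then $M-\theta\ge\alpha$. The right side vanishes, and \eqref{Fb} finishes the proof.

If $\theta>0$, the right side is at most $U(0,M)$. Thus $d-f\le V(0,M)+U(0,M)\le J(0,M)$, and \eqref{Rs} at $M$ gives $d\le M$. Also, $J(0,\alpha)\ge(d-f)+(d-F(M))$. So \eqref{Rs} at $M+\theta\ge\alpha$ gives $2d\le M+\theta+f\le M+2\theta$. Together, these two bounds say that $d\le\theta+\psi(M)$.

The converse for part (b) is in the appendix.

\subsection{Converse for Theorems~\ref{th:region} and \ref{th:remove}}

Let $\beta=\alpha$, and do not symmetrize the design. Bound \eqref{b2} follows from \eqref{sum}, and $d_k\le1$ follows from \eqref{R}. By \eqref{Ss} and \eqref{Rt},
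\begin{align}
d_1-f_1&\le U_2(-\theta,\alpha-\theta)+U_3(0,\alpha)\notag\\
&\le J_2(0,\theta^+)+U_2(0,\alpha)+U_3(0,\alpha)\label{chain}\\
&\le(\theta^+-f_2)+\bigl(J_1(0,\alpha)-(d_2-f_2)\bigr)+J_1(0,\alpha).\notag
\end{align}
Using \eqref{Rt} again gives $3d_1+d_2\le2\alpha+4\theta^+$, which is \eqref{b3}.

The rest of \eqref{b1} matters only for $1/2<\alpha<1$. Put $x=\max\{\alpha,2\theta\}$. By \eqref{Ss},
\[
V_1(x-\theta,\alpha)\le U_2(x-2\theta,\alpha-\theta)+U_3(x-\theta,\alpha).
\]
The two intervals on the right are disjoint subsets of $(0,x]$. So the right side is at most $J_1(0,x)$, and \eqref{Rs} at $x$ gives $d_1\le x$. The bounds for user~2 follow by symmetry.

For Theorem~\ref{th:remove} we argue as in \cite{CL}. Dropping the secrecy constraints cannot shrink the capacity region. The helper is then only a source of independent noise, and removing it cannot shrink the region either.

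\section{Conclusion}\label{sec:concl}

Two constraints per receiver, one for reliability and one for secrecy, determine the secure GDoF region of the two-user interference channel with a helper for all link strengths. They show that the helper of \cite{CL} is the weakest symmetric helper that restores the sum GDoF when $\alpha>1/2$. That helper does not restore the whole region when $1/2<\alpha<2$, whereas a helper with suitably unequal links always does.

Two questions are left open. For general strengths we give the region as a linear program, not as a list of facets. For coefficients that violate (G), the program is an outer bound that is not always tight, and we do not determine the exact region in general.

\appendices
\section{Converse for Theorem~\ref{th:sum}(b)}

Let $\alpha=\beta=1$. By symmetry, assume that $t_1=a/b$ for positive integers $a,b$. We show that the upper limit of the normalized sum capacity is less than $1$. The argument is an entropy sumset estimate of the kind used in \cite{Tao,WSV}, and we include its proof.

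Suppose the upper limit is $1$. By \eqref{b3}, whose converse holds for all coefficients, $(1/2,1/2)$ is then a limit point. Take the codes and the design of Section~\ref{sec:conv} for this point. We have $U_2(0,1)\le J_1(0,1)-d_2\le1-d_1-d_2=0$. Hence \eqref{chain} gives $U_3(0,1)\ge1/2$.

Let $A$ be a signal, and let $B$ be an integer vector, independent of $Z$, whose coordinates are within a fixed constant of those of $A$. Then
\[
\Imu(A;A+Z)=\Hen(B)-\Hen(B\mid A+Z)+\Imu(A;A+Z\mid B)=\Hen(B)+O(n),
\]
by the maximum-entropy bounds under a second-moment constraint.

Put $X=\lfloor g_{21}x_1\rfloor$ and $Y=\lfloor g_{23}x_3\rfloor$, coordinatewise. Write $\bar H$ for the limit of $\Hen/(n\log\rho)$, passing to a further subsequence when needed. Then $\bar H(X)\ge\int v_1=1/2$ and $\bar H(Y)=U_3(0,1)\ge1/2$. By (F2), we also have $\bar H(X+Y)\le\Phi(s_2|w_2;0)\le1-d_2=1/2$. Since $X$ and $Y$ are independent,
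\begin{equation}\label{half}
\bar H(X)=\bar H(Y)=\bar H(X+Y)=1/2 .
\end{equation}

We use two standard inequalities for integer vectors of finite entropy (cf.~\cite{Tao}). If $C$ is independent of the pair $(A,B)$, then
\begin{equation}\label{ruzsa}
\Hen(A-B)\le\Hen(A-C)+\Hen(B-C)-\Hen(C).
\end{equation}
This is submodularity applied to $(A-C,B-C)$ and $(A,B)$, each of which determines $A-B$. If $A,B,C$ are mutually independent, then data processing gives
\begin{equation}\label{kv}
\Hen(A+B+C)\le\Hen(A+B)+\Hen(A+C)-\Hen(A).
\end{equation}

Let $Y'$ be an independent copy of $Y$. By \eqref{ruzsa} with $C=-X$, we get $\bar H(Y-Y')\le1/2$. For $i\ge1$, apply \eqref{ruzsa} to $A=Y+iX$, $B=-X$, $C=Y'$, and then apply \eqref{kv}:
\[
\bar H(Y+(i+1)X)\le\bar H(Y+iX-Y')\le\bar H(Y+iX)+\bar H(Y-Y')-\bar H(Y)\le\bar H(Y+iX).
\]
So \eqref{half} also holds with $bX$ in place of $X$. Exchanging the roles of the two variables and repeating the argument gives $\bar H(bX+aY)=1/2$.

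Finally, $g_{11}x_1+g_{13}x_3$ is a fixed multiple of $b\,g_{21}x_1+a\,g_{23}x_3$. Fano's inequality therefore yields
\[
d_1\le\lim\frac{\Imu(x_1;y_1\mid x_2)}{n\log\rho}=\bar H(bX+aY)-\bar H(Y)=0 .
\]
This contradicts $d_1=1/2$.

\begin{thebibliography}{99}
\bibitem{Shannon} C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, no.~4, 1949.
\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, 1975.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.
\bibitem{TY} E.~Tekin and A.~Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.
\bibitem{LMSY} R.~Liu, I.~Mari\'c, P.~Spasojevi\'c, and R.~D. Yates, ``Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.
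\bibitem{XU14} J.~Xie and S.~Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014.
\bibitem{XU15} J.~Xie and S.~Ulukus, ``Secure degrees of freedom of $K$-user Gaussian interference channels: A unified view,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015.
\bibitem{ETW} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.
\bibitem{Chen} J.~Chen, ``Secure communication over interference channel: To jam or not to jam?'' arXiv:1810.13256.
\bibitem{CL} J.~Chen and F.~Li, ``Adding a helper can totally remove the secrecy constraints in a two-user interference channel,'' \emph{IEEE Trans. Inf. Forensics Security}, 2019; arXiv:1812.00550.
\bibitem{GJ} C.~Geng and S.~A. Jafar, ``Secure GDoF of $K$-user Gaussian interference channels: When secrecy incurs no penalty,'' \emph{IEEE Commun. Lett.}, vol.~19, no.~8, 2015.
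\bibitem{CJ} Y.-C. Chan and S.~A. Jafar, ``Secure GDoF of the Z-channel with finite precision CSIT: How robust are structured codes?'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{FW} R.~Fritschek and G.~Wunder, ``Towards a constant-gap sum-capacity result for the Gaussian wiretap channel with a helper,'' in \emph{Proc. IEEE ISIT}, 2016.
\bibitem{CG} J.~Chen and C.~Geng, ``Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper,'' arXiv:1812.10457.
\bibitem{LC} F.~Li and J.~Chen, ``Adding common randomness can remove the secrecy constraints in communication networks,'' arXiv:1907.04599.
\bibitem{Varju} P.~P. Varj\'u, ``Absolute continuity of Bernoulli convolutions for algebraic parameters,'' arXiv:1602.00261.
\bibitem{MGMK} A.~S. Motahari, S.~O. Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
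\bibitem{NM} U.~Niesen and M.~A. Maddah-Ali, ``Interference alignment: From degrees-of-freedom to constant-gap capacity approximations,'' arXiv:1112.4879.
\bibitem{SB} D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' arXiv:1506.01866.
\bibitem{EO} R.~H. Etkin and E.~Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.
\bibitem{WSV} Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.
\bibitem{Tao} T.~Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' arXiv:0906.4387.
\end{thebibliography}

\end{document}
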